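# A short proof of the classification of local Bousfield classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthel, Castellana, Heard, Sanders and Zou proved that a homological localization of a big tensor-triangulated category is relatively h-stratified exactly when cosupport classifies its cohomological Bousfield classes. Equivalently, it has relative h-detection and every cohomological Bousfield class is homological. We give a short proof, based on a lemma that does not mention support: if the cohomological Bousfield classes form a set, then every localizing ideal is one of them. We also prove the other three theorems of their introduction, including the chromatic application.

## 1. Statements

Let $\mathcal T$ be a rigidly-compactly generated tensor-triangulated category with internal hom $[-,-]$, and let $A\in\mathcal T$. An object $t$ is *$A$-acyclic* if $A\otimes t=0$. An object $y$ is *$A$-local* if $[t,y]=0$ for all acyclic $t$.

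Let $L\colon\mathcal T\to\mathcal C=L_A\mathcal T$ be the localization onto the local objects. Tensor products and coproducts in $\mathcal C$ are obtained by applying $L$ to those of $\mathcal T$. Products and internal homs are computed in $\mathcal T$. We have $A\otimes Lt\cong A\otimes t$, and $[Lt,y]\cong[t,y]$ for local $y$.

The *homological* and *cohomological (Bousfield) classes* of $x\in\mathcal C$ are the localizing ideals
$$\langle x\rangle_*=\{z\in\mathcal C: L(x\otimes z)=0\},\qquad \langle x\rangle^*=\{z\in\mathcal C:[z,x]=0\}.$$
They are ordered by reverse inclusion.

Balmer [Ba2] attaches an object $E_b\in\mathcal T$ to each point $b$ of the homological spectrum $\operatorname{Spc}^h(\mathcal T^c)$. The homological support, naive support and cosupport are
$$\operatorname{Supp}t=\{b:[t,E_b]\ne0\},\quad \operatorname{Supp}^nt=\{b:E_b\otimes t\neq0\},\quad \operatorname{Cosupp}t=\{b:[E_b,t]\ne0\}.$$
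Put
$$X=\operatorname{Supp}A,\quad \operatorname{Supp}_At=\operatorname{Supp}(A\otimes t),\quad \operatorname{Supp}^n_At=\operatorname{Supp}^n(A\otimes t),\quad K(S)=\coprod_{b\in S}E_b .$$

We shorten "relative h-detection" and "relatively h-stratified" as follows.

- $\mathcal C$ has *detection* if $\operatorname{Supp}_Ax=\emptyset$ implies $x=0$ for $x\in\mathcal C$.
- $\mathcal C$ is *stratified* if $I\mapsto\bigcup_{x\in I}\operatorname{Supp}_Ax$ is a bijection from the localizing ideals of $\mathcal C$ to the subsets of $X$.

The following are Theorems 1.1–1.4 of [BCHSZ]. Theorem C is the central one.

**Theorem A.** *$\mathcal C$ has detection if and only if $\operatorname{Supp}_A=\operatorname{Supp}^n_A$ and $\langle x\rangle_*\mapsto\operatorname{Supp}_Ax$ is a lattice isomorphism from the homological classes to the subsets of $X$.*

**Theorem B.** *Suppose that $\operatorname{Supp}=\operatorname{Supp}^n$ on $\mathcal T$. Then $\mathcal C$ has detection if and only if $A$ has the same acyclic objects as $K(S)$ for some $S\subseteq\operatorname{Spc}^h(\mathcal T^c)$.*

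**Theorem C.** *The following are equivalent.*

*(a) $\mathcal C$ is stratified.*

*(b) $\operatorname{Supp}^nA=X$, and $\langle y\rangle^*\mapsto\operatorname{Cosupp}y$ is a bijection from the cohomological classes to the subsets of $X$.*

*(c) $\mathcal C$ has detection and every cohomological class is homological.*

**Theorem D.** *Let $\mathcal T$ be the category of $p$-local spectra, let $S\subseteq\mathbb N\cup\{\infty\}$, and let $A=\bigvee_{n\in S}K(n)$, where $K(0)=H\mathbb Q$ and $K(\infty)=H\mathbb F_p$.*

*(a) $\mathcal C$ has detection, and its homological classes correspond bijectively to the subsets of $S$.*

*(b) $\mathcal C$ is stratified if and only if $S$ is a finite subset of $\mathbb N$. In that case its cohomological classes also correspond bijectively to the subsets of $S$.*

*(c) $\mathcal C$ has a cohomological class that is not homological if and only if $S$ is infinite or contains $\infty$.*

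### Previous work and what is new

To my knowledge, the only existing proof of Theorem C is that of [BCHSZ], which builds on [BHSZ]. It passes through five intermediate steps:

1. a relative Brown–Comenetz duality;
2. a characterization of stratification by a local-to-global principle and minimality;
3. a comparison of that principle with codetection;
4. a characterization of stratification by the vanishing of internal homs;
5. a separate comparison of the two supports under hypothesis (b).

The proof in §2 needs none of these. It shows directly that (b) and (c) each force every cohomological class to be defined by a support condition. Lemma 1 then shows that there are no other localizing ideals. Theorems A and B follow from the same bookkeeping, by essentially the original computations.

The two ingredients of Lemma 1 are known. A set-generated localizing subcategory equals its double orthogonal; see [CGR, §1]. The passage from set-generated ideals to all ideals is in [KS, §3.3] and [BHS, Prop. 3.5]. What is new is their use to replace steps 1–5.

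For Theorem D, [BCHSZ] uses two test spectra, Ravenel's harmonicity results, Hovey's theorem on $BP^\wedge_p$, the tt-stratification of $E(n)$-local spectra, and the comparison of tt- with h-stratification. In §3 we use one test spectrum and prove the two facts we need directly.

## 2. Proofs of Theorems A, B and C

We quote two standard facts, both also used in [BCHSZ].

**(F1)** [Ba2, Thm. 4.5, Ex. 4.8, Cor. 4.9] We have $\operatorname{Supp}(s\otimes t)=\operatorname{Supp}s\cap\operatorname{Supp}t$ and $\operatorname{Supp}E_b=\{b\}$. In particular $\operatorname{Supp}_ALt=\operatorname{Supp}_At=X\cap\operatorname{Supp}t$.

**(F2)** [IK, Prop. 2.1], [Kr, Thm. 7.2.1, Prop. 4.9.1] The localization $L$ exists and $\mathcal C$ is well generated. Hence, if $\mathcal G\subseteq\mathcal C$ is a localizing subcategory generated by a set, every $t\in\mathcal C$ lies in an exact triangle $t'\to t\to y\to\Sigma t'$ with $t'\in\mathcal G$ and $\operatorname{Hom}(\mathcal G,y)=0$.

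**Lemma 1.** *If the cohomological classes of $\mathcal C$ form a set, then every localizing ideal of $\mathcal C$ is a cohomological class.*

*Proof.* Write $(g)$ for the localizing ideal generated by $g\in\mathcal C$, and let $t\in\mathcal C\setminus(g)$. Apply (F2) to the localizing subcategory generated by the objects $L(c\otimes g)$, with $c$ compact in $\mathcal T$. We get a triangle $t'\to t\to y$ with $t'\in(g)$ and
$$\operatorname{Hom}(c,[g,y])=\operatorname{Hom}(L(c\otimes g),y)=0\quad\text{for all compact }c.$$
Thus $(g)\subseteq\langle y\rangle^*$. The map $t\to y$ is nonzero, since otherwise $t$ would be a retract of $t'$. So $t\notin\langle y\rangle^*$.

Therefore $(g)$ is an intersection of cohomological classes $\langle y_i\rangle^*$. By hypothesis we may index these by a set, and then $(g)=\langle\prod_i y_i\rangle^*$.

In particular, the ideals $(g)$ form a set. Any localizing ideal is therefore the union of a set of ideals $(g_j)$. It equals $(L\coprod_jg_j)$, so it is cohomological. ∎

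For $U\subseteq X$ put
$$N(U)=\{z\in\mathcal C:\operatorname{Supp}_Az\cap U=\emptyset\}.$$
Call these the *standard ideals*; Lemma 2(i) below shows that they are localizing ideals. For any localizing ideal $I$ put
$$\theta(I)=\{b\in\operatorname{Spc}^h(\mathcal T^c): LE_b\notin I\}.$$
The definitions and the equality $\operatorname{Supp}_ALE_b=X\cap\{b\}$ give
$$\theta\langle x\rangle_*=\operatorname{Supp}^n_Ax,\qquad \theta\langle y\rangle^*=\operatorname{Cosupp}y,\qquad \theta N(U)=U,\qquad \theta(I)\subseteq\theta(0)=\operatorname{Supp}^nA. \tag{1}$$
So $\theta$ and $N$ are mutually inverse, inclusion-reversing bijections between the standard ideals and the subsets of $X$.

**Lemma 2.**

*(i) Every standard ideal is a cohomological class.*

*(ii) $\mathcal C$ has detection if and only if the zero ideal is standard. In that case $\langle x\rangle_*=N(\operatorname{Supp}_Ax)$, and the homological classes are exactly the standard ideals.*

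*(iii) $\mathcal C$ is stratified if and only if every localizing ideal is standard.*

*Proof.* (i) If $t$ is acyclic, then $X\cap\operatorname{Supp}t=\emptyset$ by (F1). This says that $E_b$ is local for every $b\in X$. By the definition of support, $N(U)=\langle\prod_{b\in U}E_b\rangle^*$.

(ii) Detection says that the smallest standard ideal, $N(X)$, is zero. If it holds, then by (F1) we have $L(x\otimes z)=0$ exactly when $\operatorname{Supp}_Ax\cap\operatorname{Supp}_Az=\emptyset$. This is the stated formula. Every $U\subseteq X$ occurs, because $\operatorname{Supp}_ALK(U)=U$.

(iii) The ideal $N(U)$ has support $X\setminus U$, since it contains $E_b$ for each $b\in X\setminus U$. So support is already a bijection from the standard ideals to the subsets of $X$. It is a bijection on all localizing ideals exactly when there are no others. ∎

**Proof of Theorem C.** Consider the condition

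$$\text{every cohomological class is standard.}\tag{$*$}$$

(b) ⇒ ($*$). Let $y\in\mathcal C$ and $U=\operatorname{Cosupp}y\subseteq X$. By Lemma 2(i) and (1), $\langle y\rangle^*$ and $N(U)$ are cohomological classes with the same image $U$ under the bijection in (b). Hence they are equal.

(c) ⇒ ($*$). This is immediate from Lemma 2(ii).

($*$) ⇒ (a). The standard ideals form a set. By Lemma 1 every localizing ideal is cohomological, hence standard. Apply Lemma 2(iii).

(a) ⇒ (b) and (c). Every localizing ideal is standard, including $0$. So detection holds, and $\operatorname{Supp}^nA=\theta(0)=\theta N(X)=X$. By Lemma 2, the standard ideals, the homological classes and the cohomological classes all coincide. This gives (c), and (1) gives the bijection in (b). ∎

**Proof of Theorem A.** Assume detection. Applying $\theta$ to $\langle x\rangle_*=N(\operatorname{Supp}_Ax)$ with $x=Lt$ gives $\operatorname{Supp}^n_At=\operatorname{Supp}_At$ for all $t\in\mathcal T$. The homological classes are the standard ideals, so $\theta$ is the required lattice isomorphism.

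Conversely, suppose that $\langle x\rangle_*\mapsto\operatorname{Supp}_Ax$ is injective and $\operatorname{Supp}_Ax=\emptyset$. Then $\langle x\rangle_*=\langle0\rangle_*$ contains the unit of $\mathcal C$, so $x=0$. ∎

**Proof of Theorem B.** By hypothesis, $K(S)\otimes t=0$ exactly when $S\cap\operatorname{Supp}t=\emptyset$. Detection says that $A\otimes t=0$ exactly when $X\cap\operatorname{Supp}t=\emptyset$. So detection is equivalent to $A$ and $K(X)$ having the same acyclics. Finally, if $A$ and some $K(S)$ have the same acyclics, then taking $t=E_b$ shows that $S=\operatorname{Supp}^nA=X$. ∎

**Remark.** Section 5 of [BCHSZ] gives two other forms of the definition of stratification:

- (α) Each $(x)$ is generated by the $L(E_b\otimes x)$ with $b\in\operatorname{Supp}_Ax$, and $(E_b)$ is a minimal nonzero localizing ideal for each $b\in X$.
- (β) Each $(x)$ is generated by the $E_b$ with $b\in\operatorname{Supp}_Ax$.

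We did not use them, but the equivalence is quick. Our definition implies (α) by comparing supports. Next, (α) implies (β) because $L(E_b\otimes x)$ is a nonzero object of $(E_b)$. Under (β), every localizing ideal is generated by the $E_b$ in its support, so the support map is injective. It is always surjective, by the proof of Lemma 2(iii).

## 3. Proof of Theorem D

Now $\mathcal T$ is the category of $p$-local spectra. We use the following classical results.

**(C1)** The objects $E_b$ are the Morava $K$-theories $K(n)$, $0\le n\le\infty$ [Ba1, Cor. 5.10], [BC, Cor. 3.6]. For any $t$, the spectrum $K(n)\otimes t$ is a coproduct of suspensions of $K(n)$, and $K(n)^*t$ is the $K(n)_*$-dual of $K(n)_*t$. In particular $\operatorname{Supp}=\operatorname{Supp}^n$.

**(C2)** [EKMM, Ch. V] Let $R=MU_{(p)}$. Write $\pi_*R=\mathbb Z_{(p)}[a_1,a_2,\dots]$ with the usual generators, so that $|a_i|=2i$ and $a_{p^n-1}=v_n$. Put $a_0=v_0=p$. In $R$-modules one can invert elements and kill regular sequences, with the expected effect on homotopy groups. For $n<\infty$, killing all $a_i$ other than $v_n$ in $R[v_n^{-1}]$ gives $K(n)$. Killing all $a_i$ other than $v_0,\dots,v_n$ gives $E(n)$.

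**(C3)** [Ra1, Thm. 2.1] The spectra $E(n)$, $v_n^{-1}BP$ and $K(0)\vee\dots\vee K(n)$ have the same acyclics. So does $R[v_n^{-1}]$, being a wedge of suspensions of $v_n^{-1}BP$.

**(C4)** (Hopkins–Ravenel; see [Ra2, Ch. 8] and [HSa, §5].) Every $E(n)$-local spectrum lies in the thick tensor ideal generated by $E(n)$.

Fact (C4) is deep. It is used only for finite $S\subset\mathbb N$, where it also underlies the stratification theorem quoted in [BCHSZ]. We also use that $M/a^k$ lies in the thick subcategory generated by $M/a$, by the octahedral axiom.

The first lemma is a variant of [Ho2, Cor. 3.5], and the use of phantom maps follows that paper.

**Lemma 3.** *If $S$ is infinite or contains $\infty$, then $Y=R/p$ is $K(S)$-local.*

*Proof.* For each $k\geq1$ we construct a map $Y\to Y_k$, with $Y_k$ a $K(S)$-local spectrum, that is bijective on $\pi_j$ for $|j|<2k$.

If $\infty\in S$, take a Postnikov section of $Y$. It is built from finitely many suspensions of $H\mathbb F_p$.

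Otherwise choose $n\in S$ with $m=p^n-1>k^3$, and put
$$Y_k=R[a_m^{-1}]\big/\big(p,\ a_1^k,\dots,a_k^k,\ a_i\ (i>k,\ i\ne m)\big).$$
This lies in the thick subcategory generated by $K(n)$, so it is $K(S)$-local. Its homotopy is $B[a_m^{\pm1}]$, where $B=\mathbb F_p[a_1,\dots,a_k]/(a_1^k,\dots,a_k^k)$. The ring $B$ lies in degrees $0$ through $k^3-k$, so terms with a nonzero power of $a_m$ lie outside the range $|j|<2k$. Inside that range, $\pi_*Y=\mathbb F_p[a_1,a_2,\dots]\to B$ is bijective. So the natural map $Y\to Y_k$ has the required property.

Now let $f\colon t\to Y$ be a map from a $K(S)$-acyclic spectrum. For a finite spectrum $F$, the map $\operatorname{Hom}(F,Y)\to\operatorname{Hom}(F,Y_k)$ is bijective for large $k$, by induction on cells. Since $\operatorname{Hom}(t,Y_k)=0$, it follows that $f$ vanishes on every finite $F\to t$.

The homotopy groups of $Y$ are finite, so $Y$ is the Brown–Comenetz dual of its own dual $IY$. Thus
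$$\operatorname{Hom}(t,Y)=\operatorname{Hom}(\pi_0(t\otimes IY),\mathbb Q/\mathbb Z).$$
Every element of $\pi_0(t\otimes IY)$ comes from some finite $F\to t$. Hence $f=0$. ∎

The second lemma is due to Hovey and Strickland [HSt, §6]. Here is a direct proof.

**Lemma 4.** *Every $E(n)$-local spectrum lies in the localizing ideal $\mathcal L_n\subseteq\mathcal T$ generated by $K(0),\dots,K(n)$.*

*Proof.* We induct on $n$. By (C4) it suffices to show that $E(n)\in\mathcal L_n$. Put $M_i=E(n)/(v_0,\dots,v_{i-1})$, so that $M_0=E(n)$ and $M_n=K(n)\in\mathcal L_n$.

Suppose that $i<n$ and $M_{i+1}\in\mathcal L_n$. The cofibre of $M_i\to M_i[v_i^{-1}]$ is a homotopy colimit of suspensions of the spectra $M_i/v_i^k$, so it lies in $\mathcal L_n$. The spectrum $M_i[v_i^{-1}]$ is a module over $R[v_i^{-1}]$, so it is $E(i)$-local by (C3). By induction it lies in $\mathcal L_i\subseteq\mathcal L_n$. Therefore $M_i\in\mathcal L_n$, and we descend to $i=0$. ∎

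**Proof of Theorem D.** We have $X=\operatorname{Supp}^nA=S$. Part (a) follows from (C1) and Theorems B and A. By Theorem C, it remains only to decide when $\mathcal C$ is stratified.

*Suppose that $S$ is infinite or contains $\infty$.* By Lemma 3, $Y$ is a nonzero object of $\mathcal C$. The same lemma shows that $Y$ is both $K(\mathbb N)$-local and $K(\infty)$-local. Applying (1) to these two localizations gives
$$\operatorname{Cosupp}Y\subseteq\mathbb N\cap\{\infty\}=\emptyset .$$
So $\langle Y\rangle^*$ and $\langle0\rangle^*$ have the same cosupport, although only the second contains $Y$. By Theorem C, $\mathcal C$ is not stratified.

*Suppose that $S\subseteq\{0,\dots,n\}$.* Every $w\in\mathcal C$ is $E(n)$-local by (C3), so it lies in $\mathcal L_n$. If $\operatorname{Cosupp}w=\emptyset$, then $[-,w]$ vanishes on $\mathcal L_n$, and hence $w=0$. Apply this to $w=[z,y]$ for $y,z\in\mathcal C$. By (C1), the spectrum $[K(i),[z,y]]\cong[K(i)\otimes z,y]$ is nonzero exactly when $i\in\operatorname{Supp}z\cap\operatorname{Cosupp}y$. Therefore $\langle y\rangle^*=N(\operatorname{Cosupp}y)$. This is condition ($*$), so $\mathcal C$ is stratified. ∎

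## 4. A consequence that needs no detection

Because Lemma 1 does not involve support, it also applies when detection fails.

**Corollary.** *For any $\mathcal T$ and $A$, every cohomological class of $\mathcal C$ is homological if and only if every localizing ideal of $\mathcal C$ is a homological class.*

*Proof.* The homological classes of a well generated tensor-triangulated category form a set. This is Ohkawa's theorem as generalized in [IK, Thm. 3.1]. So if every cohomological class is homological, Lemma 1 applies and every localizing ideal is homological. The converse is trivial. ∎

For spectra, the first condition is Hovey's conjecture [Ho1, Conj. 1.2] and the second is the Hovey–Palmieri conjecture [HP, Conj. 9.1]. In [BCHSZ] the second is described as the stronger one. The corollary shows that they are equivalent, which I have not seen recorded.
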